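\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\cD}{{\overline{\mathbb{D}}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\sE}{{\mathsf{E}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SU}{{\mathrm{SU}}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reflectionless right limits]{Reflectionless canonical systems and right limits:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

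\begin{document}

\begin{abstract}
Bessonov, Luki\'c, and Yuditskii proved that a canonical system with almost periodic coefficients, in any gauge, is reflectionless on its absolutely continuous spectrum. We give a short proof of this result and of Remling's theorem on right limits, on which it rests. The value distribution theory of Breimesser and Pearson is replaced by one inequality between boundary values of Schur functions, which passes to the limit by the Poisson formula. An example shows that translation boundedness cannot be omitted from the definition of almost periodic coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The two half-line restrictions of a one-dimensional operator are described by a pair of analytic functions in the upper half-plane $\bbC_+$. The operator is reflectionless on a set if the boundary values of these functions are conjugate there. Remling discovered that absolutely continuous spectrum forces this relation on all right limits of the operator. Our aim is to derive his theorem directly from the definitions, in the gauge-independent setting of Bessonov, Luki\'c, and Yuditskii \cite{BLY}, and to obtain from it their theorem on almost periodic systems.

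We follow the conventions of \cite{BLY}. Let
\[
j=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
j_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T^\sharp=j_1Tj_1 .
\]
A matrix $T\in\SL(2,\bbC)$ acts on row vectors $(w,1)$, and hence on the Riemann sphere, from the right:
\[
w\cdot T=\frac{T_{11}w+T_{21}}{T_{12}w+T_{22}},\qquad w\cdot(ST)=(w\cdot S)\cdot T .
\]

\begin{definition}
Let $\cA(z,t)\in\SL(2,\bbC)$, $t\in\bbR$, be entire in $z$, with $\cA(z,0)=I$, and put $\cA(z,a,b)=\cA(z,a)^{-1}\cA(z,b)$. The family $\cA$ is \emph{$j$-monotonic} if, for all $a\le b$, the matrix $T=\cA(z,a,b)$ obeys $TjT^*\le j$ when $z\in\bbC_+$ and $TjT^*=j$ when $z\in\bbR$.
\end{definition}

For $z\in\bbC_+$ and $L\ge0$, the Weyl disks of such a family are
\begin{equation}\label{disks}
D_+(z,L)=\{w: w\cdot\cA(z,L)\in\cD\},\qquad
D_-(z,L)=\{w: w\cdot\cA(z,-L)^\sharp\in\cD\},
\end{equation}
where $\bbD$ is the open unit disk. They decrease with $L$. The family is in the \emph{limit point case at $\pm\infty$} if, for every $z\in\bbC_+$, the disks $D_\pm(z,L)$ have only one common point $s_\pm(z)$. Then $s_\pm$ is a Schur function, that is, an analytic map $\bbC_+\to\cD$. For real $x$ we write $s_\pm(x)=s_\pm(x+i0)$, and we set
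\[
\sE_\pm=\{x\in\bbR: |s_\pm(x)|<1\}.
\]
These sets are defined up to null sets. As in \cite[Theorem 1.15]{BLY}, the a.c.\ spectrum means $\sE_+\cup\sE_-$, with no closure taken.

\begin{definition}
A $j$-monotonic family in the limit point case at $\pm\infty$ is \emph{reflectionless on $\sE\subset\bbR$} if $s_+(x)=\overline{s_-(x)}$ for a.e.\ $x\in\sE$.
\end{definition}

In this language, Remling's theorem reads as follows (cf.\ \cite[Lemma 7.2]{BLY}).

\begin{theorem}\label{thmright}
Let $\cA$ and $\cB$ be $j$-monotonic families, with $\cA$ in the limit point case at $+\infty$ and $\cB$ in the limit point case at $\pm\infty$. Suppose that, for some $t_n\to+\infty$,
\begin{equation}\label{rightlimit}
\lim_{n\to\infty}\cA(z,t_n,t_n+t)=\cB(z,t),\qquad z\in\bbC_+,\quad t\in\bbR .
\end{equation}
Then $\cB$ is reflectionless on the set $\sE_+$ of $\cA$.
\end{theorem}

The families of interest come from differential equations.

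\begin{definition}
Let $\nu$ be a positive Borel measure on $\bbR$ without atoms. Let $\cP,\cQ$ be locally $\nu$-integrable $2\times2$ matrix functions with $\cP\ge0$, $\cQ^*=-\cQ$, and $\tr(j\cP)=\tr(j\cQ)=0$. The \emph{canonical system} with these coefficients is the equation
\begin{equation}\label{system}
\cA(z,t)j=j+\int_0^t\cA(z,\tau)\bigl(iz\cP(\tau)-\cQ(\tau)\bigr)\,d\nu(\tau).
\end{equation}
\end{definition}

Its solution is a $j$-monotonic family. The main result to be proved is the following theorem \cite[Theorems 1.15 and 7.1]{BLY}.

\begin{theorem}\label{thmap}
Let the system \eqref{system} be in the limit point case at $\pm\infty$, and let $\cQ\,d\nu$ be translation bounded:
\begin{equation}\label{tb}
\sup_{t\in\bbR}\int_t^{t+1}\|\cQ\|\,d\nu<\infty .
\end{equation}
If $t\mapsto\int_t^{t+L}\cP\,d\nu$ and $t\mapsto\int_t^{t+L}\cQ\,d\nu$ are uniformly almost periodic for every $L>0$, then the system is reflectionless on $\sE_+\cup\sE_-$.
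\end{theorem}

\begin{remark}
The limit point condition is a standing assumption in \cite{BLY}. Condition \eqref{tb} is part of the definition of almost periodic coefficients in \cite[Section 7]{BLY}, so it is assumed in Theorem 7.1 there, the form in which the result is proved. It is not repeated in the wording of \cite[Theorem 1.15]{BLY}. It follows from the other hypotheses in Potapov--de Branges gauge, where $\cQ=0$, and in Arov gauge, where $\|\cQ\|\le\tr\cP$. In a general gauge it has to be assumed, as the next proposition shows.
\end{remark}

\begin{proposition}\label{propexample}
There is a canonical system, with Lebesgue measure $\nu$ and $\cP>0$ everywhere, which satisfies all hypotheses of Theorem~\ref{thmap} except \eqref{tb} and is not reflectionless on $\sE_+\cup\sE_-$.
\end{proposition}

For ergodic operators, the reflectionless property on the a.c.\ spectrum goes back to Kotani \cite{Kot84}. The theorem on right limits was proved by Remling for Jacobi and Schr\"odinger operators \cite{Rem11,Rem07}. It was extended to CMV matrices in \cite{BRZ}, to canonical systems in \cite{Ach16}, \cite[Chapter 7]{Rem18}, \cite{BLY}, and recently to matrix-valued operators in \cite{Ach26,CF26}. All proofs known to us go through the theory of Breimesser and Pearson \cite{BP00,BP03}. One composes the spectral functions with harmonic measure, proves an approximation theorem for the resulting value distributions, partitions the spectrum into sets where $s_+$ is almost constant, and estimates hyperbolic diameters of moving disks. Finally, one recovers the boundary values from their distributions.

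Our proof needs none of these steps. For a constant $w\in\bbD$, we transport the pair $(s_+,\bar w)$ to the point $t_n$. In $\bbC_+$, the transported pair converges to the Schur functions $(\sigma_+,\sigma_-)$ of $\cB$, whatever $w$ is. On $\bbR$, the transport preserves the pseudohyperbolic distance $\rho$. The Poisson formula joins these two facts and gives
\begin{equation}\label{key}
\bigl|\sigma_+(x)-\overline{\sigma_-(x)}\bigr|\le 2\rho(s_+(x),w)\qquad\text{for a.e. }x\in\bbR .
\end{equation}
Since the left-hand side does not depend on $w$, it vanishes on $\sE_+$.

Two ingredients are borrowed. The comparison with the orbit of a constant, by means of M\"obius invariance, is due to Breimesser and Pearson. The passage to the limit is related to Remling's theorem that the modulus of the reflection coefficient is semicontinuous \cite[Theorem 1.2]{Rem15}. That theorem is proved by weak convergence of boundary values of logarithms of Herglotz functions, and in \cite{Rem15} reflectionless limits are still obtained by the Breimesser--Pearson method. Our observation is that a crude form of semicontinuity suffices once it is applied to the pairs $(s_+,\bar w)$, and that for Schur functions this crude form is just the triangle inequality under the Poisson integral.

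No result of the papers just mentioned is used below. Besides basic complex analysis and Gronwall's inequality, we rely on two textbook facts.
\begin{itemize}
\item[(F)] A bounded harmonic function in $\bbC_+$ has boundary values a.e.\ and is their Poisson integral. The Poisson integral of $\varphi\in L^\infty(\bbR)$ has boundary values $\varphi$ a.e.\ \cite[Chapter I]{Gar}.
\item[(B)] A uniformly almost periodic function is bounded and uniformly continuous. Finitely many such functions have arbitrarily large common $\varepsilon$-almost periods, for each $\varepsilon>0$ \cite[Chapter I]{Cor}.
\end{itemize}

\section{Weyl disks and the M\"obius action}

This section checks the elementary properties of the objects defined above.

If $TjT^*\le j$, then $S=T^{-1}$ and $S=T^\sharp$ both obey $SjS^*\ge j$; for the latter, use $j_1jj_1=-j$. Since $(w,1)j(w,1)^*=1-|w|^2$, both matrices map $\cD$ into itself. Thus, for a $j$-monotonic family,
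\begin{equation}\label{selfmap}
\cD\cdot\cA(z,a,b)^{-1}\subset\cD,\qquad \cD\cdot\cA(z,a,b)^\sharp\subset\cD,\qquad a\le b,\quad z\in\bbC_+ .
\end{equation}
It follows that the disks \eqref{disks} are nested subsets of $\cD$. In the limit point case, $s_+$ and $s_-$ are the pointwise limits, as $L\to\infty$, of the Schur functions $0\cdot\cA(z,L)^{-1}$ and $0\cdot(\cA(z,-L)^{-1})^\sharp$. They are therefore Schur functions, by Montel's theorem.

For real $x$, the matrix $U=\cA(x,t)$ lies in $\SU(1,1)$, so it has the form $\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)$ with $|a|^2-|b|^2=1$. Hence $U^\sharp$ is the entrywise conjugate of $U$, and $U$ acts as an automorphism of $\bbD$. In particular, it preserves the pseudohyperbolic distance
\[
\rho(u,v)=\frac{|u-v|}{|1-u\bar v|}\le1,\qquad u\in\cD,\quad v\in\bbD .
\]
Since $|u-v|\le2\rho(u,v)$, we obtain
\begin{equation}\label{invariance}
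\bigl|u\cdot U-\overline{\bar v\cdot U^\sharp}\bigr|=|u\cdot U-v\cdot U|\le2\rho(u,v),\qquad U\in\SU(1,1).
\end{equation}

Finally, the solution of \eqref{system} is $j$-monotonic because $\tr((iz\cP-\cQ)j)=0$ and $d(\cA j\cA^*)=-2\Im z\;\cA\cP\cA^*\,d\nu$.

\section{Remling's theorem for $j$-monotonic families}

\begin{proof}[Proof of Theorem~\ref{thmright}]
Let $s_+$ be the Schur function of $\cA$, and let $\sigma_\pm$ be those of $\cB$. We may assume $t_n\ge0$. Fix $w\in\bbD$ and define
\[
f_n(z)=s_+(z)\cdot\cA(z,t_n),\qquad g_n(z)=\bar w\cdot\cA(z,t_n)^\sharp,\qquad z\in\bbC_+ .
\]
For $0\le L\le t_n$, the definition of $s_+$ and \eqref{selfmap} give
\begin{align*}
f_n(z)\cdot\cA(z,t_n,t_n+L)&=s_+(z)\cdot\cA(z,t_n+L)\in\cD,\\
g_n(z)\cdot\cA(z,t_n,t_n-L)^\sharp&=\bar w\cdot\cA(z,t_n-L)^\sharp\in\cD .
\end{align*}
The case $L=0$ shows that $f_n$ and $g_n$ are Schur functions. Now fix $z$ and $L$ and let $n\to\infty$. By \eqref{rightlimit} and the joint continuity of the action, all accumulation points of $f_n(z)$ lie in the disk $D_+(z,L)$ of $\cB$, and all those of $g_n(z)$ lie in its disk $D_-(z,L)$. Since $L$ is arbitrary,
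\begin{equation}\label{interior}
f_n(z)\to\sigma_+(z),\qquad g_n(z)\to\sigma_-(z),\qquad z\in\bbC_+ .
\end{equation}

On the real line, \eqref{invariance} with $U=\cA(x,t_n)$ gives $|f_n(x)-\overline{g_n(x)}|\le2\rho(s_+(x),w)$ for a.e.\ $x$. The function $f_n-\overline{g_n}$ is bounded and harmonic, so by (F),
\[
\bigl|f_n(z)-\overline{g_n(z)}\bigr|\le\frac2\pi\int_\bbR\frac{\Im z}{|\xi-z|^2}\,\rho(s_+(\xi),w)\,d\xi,\qquad z\in\bbC_+ .
\]
By \eqref{interior}, the same bound holds for $|\sigma_+(z)-\overline{\sigma_-(z)}|$. Taking boundary values by (F), we obtain \eqref{key}.

Outside a single null set, \eqref{key} holds for all $w$ in a countable dense subset of $\bbD$. If $|s_+(x)|<1$, the infimum of $\rho(s_+(x),w)$ over these $w$ is zero. Hence $\sigma_+=\overline{\sigma_-}$ a.e.\ on $\sE_+$.
\end{proof}

The following variant, which requires no limit family, is not needed for Theorem~\ref{thmap}.

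\begin{remark}
Let $\cA$ be in the limit point case at $\pm\infty$, and let $t_n\to+\infty$. Assume only that the shifted Schur functions $s_+(z)\cdot\cA(z,t_n)$ and $s_-(z)\cdot\cA(z,t_n)^\sharp$ converge in $\bbC_+$ to $\sigma_+$ and $\sigma_-$. Then again $\sigma_+=\overline{\sigma_-}$ a.e.\ on $\sE_+$.

It suffices to check that $g_n\to\sigma_-$. We may assume $|s_+|<1$ in $\bbC_+$, since otherwise $\sE_+$ is empty. Write $\cA(z,t_n)=(a_{kl})$. The disk $D_+(z,t_n)$ has radius $(|a_{11}|^2-|a_{12}|^2)^{-1}$ and contains $-a_{21}/a_{11}$. Hence $|a_{11}|\to\infty$ and $|a_{21}/a_{11}|\to|s_+(z)|<1$. So the radius $(|a_{11}|^2-|a_{21}|^2)^{-1}$ of the disk $\cD\cdot\cA(z,t_n)^\sharp$ tends to zero. This disk contains both $g_n(z)$ and $s_-(z)\cdot\cA(z,t_n)^\sharp$.
\end{remark}

\section{Canonical systems with almost periodic coefficients}

It remains to see that an almost periodic system is a right limit of itself. The hypothesis does not give convergence of the shifted coefficients in total variation, so we work with their primitives.

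\begin{lemma}\label{lemrecurrent}
Under the assumptions of Theorem~\ref{thmap}, there is a sequence $t_n\to+\infty$ such that $\cA(z,t_n,t_n+t)\to\cA(z,t)$ for all $z\in\bbC$ and $t\in\bbR$.
\end{lemma}

\begin{proof}
Put $G(t)=\int_0^t(\cP,\cQ)\,d\nu$ and $F_L(t)=G(t+L)-G(t)$. As $F_{-L}(t)=-F_L(t-L)$, the function $F_L$ is uniformly almost periodic for every real $L$. Since $F_1$ is bounded and $\|\cP\|\le\tr\cP$, condition \eqref{tb} gives
\begin{equation}\label{tb2}
\sup_{t\in\bbR}\int_t^{t+1}(\|\cP\|+\|\cQ\|)\,d\nu<\infty .
\end{equation}
Averaging the identity $F_h(t)=F_h(t+L)-(F_L(t+h)-F_L(t))$ over $L\in[0,1]$, we find
\[
G(t+h)-G(t)=\int_0^hF_1(t+u)\,du-\int_0^1\bigl(F_L(t+h)-F_L(t)\bigr)\,dL .
\]
The right-hand side tends to zero along any sequence of pairs $(t,h)$ with $h\to0$. Indeed, both integrands are bounded by \eqref{tb2}, and each $F_L$ is uniformly continuous, so dominated convergence applies. Thus $G$ is uniformly continuous.

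By (B) and a diagonal choice, there are $t_n\to+\infty$ with $F_L(t_n)\to F_L(0)$ for all rational $L$. In other words, the equicontinuous functions $G(t_n+\cdot)-G(t_n)$ converge to $G$ at rational points. Hence they converge locally uniformly.

Fix $z$, and write $\cA(t)=\cA(z,t)$, $\cA_n(t)=\cA(z,t_n,t_n+t)$, and
\[
X(t)=\int_0^t(iz\cP-\cQ)j\,d\nu,\qquad X_n(t)=X(t_n+t)-X(t_n),\qquad Y_n=X_n-X .
\]
Then $d\cA=\cA\,dX$ and $d\cA_n=\cA_n\,dX_n$, with $\cA(0)=\cA_n(0)=I$. On any compact interval, $Y_n\to0$ uniformly, and the variations of $X_n$ are bounded by \eqref{tb2}. By Gronwall's inequality, the functions $\cA_n$ and their variations are bounded there, uniformly in $n$. All these functions are continuous, so integration by parts yields
\begin{align*}
\cA_n(t)\cA(t)^{-1}-I&=\int_0^t\cA_n\,(dY_n)\,\cA^{-1}\\
&=(\cA_nY_n\cA^{-1})(t)-\int_0^t(d\cA_n)\,Y_n\cA^{-1}-\int_0^t\cA_nY_n\,d(\cA^{-1}).
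\end{align*}
Each of the last three terms tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmap}]
By Lemma~\ref{lemrecurrent}, Theorem~\ref{thmright} applies with $\cB=\cA$, so $s_+=\overline{s_-}$ a.e.\ on $\sE_+$. The family $\cA(z,-t)^\sharp$ solves the canonical system with coefficients $\cP(-t)^\sharp$, $\cQ(-t)^\sharp$ and the reflected measure. By \eqref{disks}, its Schur functions are those of $\cA$ interchanged. This system satisfies the same hypotheses, so $s_-=\overline{s_+}$ a.e.\ on $\sE_-$.
\end{proof}

\section{An example without translation boundedness}

This section is independent of the proofs above. It uses the known effect that small, fast loops produce a drift in the direction of a commutator; see, e.g., \cite{KJ}. We use such loops as a gauge transformation, to make a compactly supported Dirac potential look almost periodic.

\begin{proof}[Proof of Prop.~\ref{propexample}]
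The matrices $M=ij$ and $N=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$ belong to the Lie algebra of $\SU(1,1)$, and $[M,N]=2j_1$. For integers $k\ge1$, let
\[
W_k(t)=k^{-1/2}\bigl(M\sin2\pi kt+N(1-\cos2\pi kt)\bigr),\qquad U_k=e^{W_k}.
\]
Then $U_k(t)\in\SU(1,1)$, $U_k(0)=U_k(1)=I$, and
\begin{align*}
U_k^{-1}U_k'&=W_k'-\tfrac12[W_k,W_k']+O\bigl(\|W_k\|^2\|W_k'\|\bigr)\\
&=W_k'-2\pi(1-\cos2\pi kt)j_1+O(k^{-1/2}).
\end{align*}
Therefore, uniformly on $[0,1]$ as $k\to\infty$,
\begin{equation}\label{loops}
U_k(t)\to I,\qquad\int_0^tU_k^{-1}U_k'\,d\tau\to-2\pi t\,j_1 .
\end{equation}

Let $\cA_0$ solve \eqref{system} with Lebesgue measure, $\cP_0=I$, and $\cQ_0=2\pi j_1j\,\chi_{[0,1]}$. For an integer $n\ne0$, let $k(n)$ be the largest power of $2$ dividing $n$. Define $U(n+t)=U_{k(n)}(t)$ for $n\neq0$ and $t\in[0,1]$, and $U=I$ on $[0,1]$. Then $\cA(z,t)=\cA_0(z,t)U(t)$ solves the canonical system with
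\[
\cP=U^{-1}jUj=U^{-1}(U^{-1})^*>0,\qquad\cQ=\cQ_0-U^{-1}U'j .
\]

Let $\Phi_n(t)=\int_n^{n+t}(\cP,\cQ)\,d\tau$ for $t\in[0,1]$. For $n\ne0$ this function depends only on $k(n)$, and by \eqref{loops} it tends uniformly to $\Phi_0$ as $k(n)\to\infty$. Let $m$ be a multiple of $2^r$. For each $n$, either $2^r$ divides both $n$ and $n+m$, or $k(n+m)=k(n)$. Hence $\sup_n\|\Phi_{n+m}-\Phi_n\|_\infty\le\varepsilon_r$, where $\varepsilon_r\to0$ as $r\to\infty$. The integral $\int_t^{t+L}(\cP,\cQ)\,d\tau$ is a signed sum of at most $L+3$ values of the functions $\Phi_n$. So it is a continuous function of $t$ for which every multiple of $2^r$ is an $(L+3)\varepsilon_r$-almost period. Thus it is uniformly almost periodic.

Since $U(t)$ and $U(t)^\sharp$ preserve $\cD$, the families $\cA$ and $\cA_0$ have the same Weyl disks. For $L\ge1$ we have $\cA_0(z,-L)=e^{-izLj}$ and $\cA_0(z,L)=\cA_0(z,1)e^{iz(L-1)j}$. So the system is in the limit point case at $\pm\infty$, with
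\[
s_-(z)=0,\qquad s_+(z)=0\cdot\cA_0(z,1)^{-1}.
\]
Thus $\sE_-=\bbR$. But $s_+$ is continuous on $\bbR$ and $s_+(0)=0\cdot e^{2\pi j_1}=\tanh2\pi\ne0$, so $s_+\ne\overline{s_-}$ on an interval.
\end{proof}

\end{document}
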